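\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

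\title{Abelian covers of $X_0(N)$ ramified at the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the geometrically connected abelian covers of $X_0(N)$ over $\Q$ that are unramified outside the cusps. When $8\nmid N$, we construct all of them and give a closed formula for the degree of a maximal one. For arbitrary $N$ we do the same for covers of odd degree. This was known for prime level, by work of Mazur and Yamazaki--Yang. We deduce that for squarefree $N$ the maximal $\mu$-type subgroup of $J_0(N)$ is generated by the Shimura subgroup and the rational points of order $2$, which completes a theorem of Vatsal at the prime $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a positive integer, let $X_0(N)$ be the modular curve over $\Q$ attached to $\Gamma_0(N)$, and let $Y_0(N)$ be the complement of its cusps. We write $J_0(N)$ for the Jacobian and $J_0(N)_{\mathbf m}$ for the generalised Jacobian whose modulus $\mathbf m$ is the sum of the cusps.

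For prime $N$, Mazur \cite[Theorems~1 and~2]{Ma} proved two conjectures of Ogg. The first says that the rational torsion of $J_0(N)$ comes from the cusps. The second says that the Shimura subgroup $\Sigma(N)=\ker(J_0(N)\to J_1(N))$ is the largest subgroup of \emph{$\mu$-type}, that is, the largest torsion subgroup on which Galois acts through the cyclotomic character. After work of many authors, including Ohta \cite{Oh} and Yoo \cite{Yoo}, the first statement has recently been proved at every level by Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ}. The rational torsion of $J_0(N)_{\mathbf m}$ was studied by Yamazaki--Yang \cite{YY1}, Wei--Yamazaki \cite{WY} and Curc\'o-Iranzo \cite{CI}.

The second statement belongs to class field theory, since it classifies the unramified abelian covers of $X_0(N)$ over $\Q$. Understanding the covers that may ramify at the cusps is the aim put forward in \cite{CI}. Up to constant twists, the geometrically connected ones are the pullbacks of the isogenies onto $J_0(N)_{\mathbf m}$ with constant kernel. They correspond to the subgroups of
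\[
A(N)=\{\alpha\in H^1(Y_0(N)_{\Qb},\mu_\infty):\ \alpha^\sigma=\alpha^{\chi(\sigma)}\text{ for all }\sigma\in\mathrm{Gal}(\Qb/\Q)\},
\]
where $\chi$ is the cyclotomic character. This is the maximal $\mu$-type subgroup of the $1$-motive dual to $J_0(N)_{\mathbf m}$, see \cite[Section~2]{YY2}. It is finite by Katz--Lang \cite{KaL}, and it is isomorphic to the Galois group of a maximal such cover. For prime $N$, Yamazaki and Yang \cite{YY2} deduced from Mazur's theorem that $A(N)$ is cyclic of order $2|\Sigma(N)|$. For composite $N$, Vatsal \cite{Va} showed that a subgroup $\mu_n\subset J_0(N)$ lies in $\Sigma(N)$ when $n$ is odd and $J_0(N)$ is semistable at the primes dividing $n$.

In this paper we compute $A(N)$. For $d\mid N$, let $w_d=\mathrm{lcm}(2,\gcd(d,N/d))$ be the number of roots of unity in the field of definition of a cusp of level $d$, and let $w$ be the largest $w_d$. Let $\rho(N)$ be the number of squares in $(\Z/N\Z)^\times$. The integer $e(N)$, given in Definition~\ref{def:inv}, accounts for the elliptic points and is $1$ if there are none.

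\begin{thmx}\label{thm:A}
If $8\nmid N$, a maximal geometrically connected abelian cover of $X_0(N)$ over $\Q$ unramified outside the cusps has degree
\[
|A(N)|=\frac{\rho(N)}{e(N)}\cdot\frac1w\prod_{d\mid N}w_d .
\]
For every $N$, the two sides have the same odd part.
\end{thmx}

We also find the covers themselves. Let $A^c(N)\subset A(N)$ be the subgroup given by congruence subgroups of $\Gamma_0(N)$. For a prime power $n>2$ put
\begin{equation}\label{eq:fn}
f_n(z)=\prod_{c\in(\Z/n\Z)^\times}\ \prod_{m\geq1,\ (m,n)=1}\bigl(1-\zeta_n^{c\bar m}q^m\bigr)^{\bar c/n},
\end{equation}
where $\bar c$ is an integer inverse to $c$ modulo $n$, chosen so that $\overline{-c}=-\bar c$. Let $s$ be the number of odd primes dividing $N$, and let $\sigma_0(N)$ be the number of divisors of $N$.

\begin{thmx}\label{thm:B}
Let $N$ be a positive integer.
\begin{enumerate}
\item[(a)] The group $A^c(N)$ has order $\gcd(2,N)\varphi(N)/e(N)$.
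\item[(b)] The odd part of $A(N)/A^c(N)$ is generated by the classes of the functions $f_n(dz)/f_n(z)$, where $n>1$ is an odd prime power and $dn^2\mid N$. It is isomorphic to the odd part of $\bigoplus_{d\mid N}\Z/w_d\Z$ with one summand of order $w$ omitted.
\item[(c)] If $8\nmid N$, then $A(N)[2^\infty]\simeq A^c(N)[2^\infty]\oplus(\Z/2\Z)^{\lambda}$ with $\lambda=\sigma_0(N)-s-v_2(N)-1$. The second summand is generated by square roots of eta quotients on $X_0(N)$.
\end{enumerate}
\end{thmx}

Passing to unramified covers, we obtain the analogue of Mazur's second theorem at all squarefree levels, with no prime excluded.

\begin{thmx}\label{thm:C}
If $N$ is squarefree, the maximal $\mu$-type subgroup of $J_0(N)(\Qb)$ is $\Sigma(N)+J_0(N)(\Q)[2]$.
\end{thmx}

For prime $N$, Theorem~\ref{thm:A} gives $2(N-1)/\gcd(N-1,12)$, in agreement with \cite{YY2}, and every cover is a congruence cover. This changes at composite level. If $N$ is a product of $k$ distinct primes, there are $2^k-k-1$ independent noncongruence double covers. Noncongruence covers of odd prime degree $p$ exist exactly when $p^2$ is a proper divisor of $N$.

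We do not determine the $2$-primary part of $A(N)$ when $8\mid N$. The hypothesis enters in Proposition~\ref{prop:two}.

Our main external tool is the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}. The strategy of combining it with Weierstrass preparation, the Eichler--Shimura relation and a descent on the level in the style of Atkin--Lehner \cite{AL} is that of \cite{NNWZZ}; see also \cite{CLN}. The results of \cite{NNWZZ} describe $A(N)[2]$. They do not reach the other elements of $A(N)$, which are not rational: an element of order $p^k$ is defined over $\Q(\zeta_{p^k})$, and \cite[Theorem~1.7]{NNWZZ} excludes $p$-torsion over this field. The additional ingredients here are the classes of the functions \eqref{eq:fn}, two local arguments in $\SL_2(\Q_p)$ which rule out further classes, and an obstruction $\partial$ which decides whether a class descends to $Y_0(N)$ over $\Q$.

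The paper is organised as follows. Section~\ref{sec:not} collects notation. In Section~\ref{sec:A} we describe $A(N)$ by functions on the upper half-plane, compute $A^c(N)$, and reduce Theorems~\ref{thm:A} and~\ref{thm:B} to finding the image of a map $\pi$. Section~\ref{sec:q} proves a $q$-expansion principle for the target of $\pi$. In Section~\ref{sec:im} we bound the image of $\pi$, and in Section~\ref{sec:ker} we determine it using $\partial$. Theorem~\ref{thm:C} is proved in Section~\ref{sec:mu}.

\section{Notation}\label{sec:not}

The following conventions are in force throughout.

\begin{notation}
We write $\varphi$ for Euler's function and $v_\ell$ for the $\ell$-adic valuation. We put $\ee(x)=e^{2\pi ix}$, $\zeta_n=\ee(1/n)$ and $q^x=\ee(xz)$, where $z$ lies in the upper half-plane $\cH$. Dedekind's function is denoted by $\eta$. We regard $\Qb$ as a subfield of $\mathbb C$ and put $G=\mathrm{Gal}(\Qb/\Q)$.
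\end{notation}

\begin{definition}\label{def:inv}
Let $s'$ be the number of primes $\ell\geq5$ dividing $N$. Put $e_2=2^s$ if $x^2+1$ has a root modulo $N$, and $e_2=1$ otherwise. Put $e_3=3^{s'}$ if $x^2+x+1$ has a root modulo $N$, and $e_3=1$ otherwise. We set $e(N)=e_2e_3$.
\end{definition}

\begin{notation}
We use the matrices
\[
u(x)=\mat1x01,\qquad W_n=\mat0{-1}n0,\qquad u^+=u(1),\qquad u^-=W_Nu^+W_N^{-1}=\mat10{-N}1 .
\]
Let $K$ be the closure of $\Gamma_0(N)$ in $\SL_2(\widehat\Z)$, and let $\T\subset K$ be the group of diagonal matrices. The group $K$ is topologically generated by $\T$, $u^+$ and $u^-$. A \textbf{congruence character} of $\Gamma_0(N)$ is one which extends continuously to $K$.
\end{notation}

\begin{notation}
For integers $r=(r_d)_{d\mid N}$ with sum zero, we put
\[
h_r=\prod_{d\mid N}\eta(dz)^{r_d},\qquad x(r)=\sum_d r_d\,d,\qquad y(r)=\sum_d r_d\,N/d,\qquad \Delta(r)=\prod_d d^{\,r_d}.
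\]
By the transformation law of $\eta$, the function $h_r$ transforms under $\Gamma_0(N)$ by a congruence character, whose restriction to $\T\simeq\widehat\Z^\times$ is the character of $\Q(\sqrt{\Delta(r)})$. It is a function on $X_0(N)$ exactly when $\Delta(r)$ is a square and $24$ divides $x(r)$ and $y(r)$, see \cite[Section~3.2]{Li}.
\end{notation}

\section{The group $A(N)$ and its congruence part}\label{sec:A}

This section has three parts. We first translate the problem into one about functions, then compute $A^c(N)$, and finally explain how the main theorems follow from the later sections.

\subsection{Radicals}
Let $\cF$ be the field of modular functions for congruence subgroups whose $q$-expansions have algebraic coefficients, and let $\cF_N=\Qb(X_0(N))\subset\cF$. The field $\cF$ is stable under $\mathrm{GL}_2^+(\Q)$ and under the action of $G$ on coefficients. Its elements that are holomorphic on $\cH$ have bounded denominators. See \cite[Chapters~3 and~6]{Sh}.

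\begin{definition}
A \textbf{radical} is a meromorphic function on $\cH$ which has a positive power in $\cF^\times\eta^{\Z}$. We write $\Pi$ for the group of radicals modulo $\cF^\times\eta^{\Z}$. We write this group additively, and denote the class of $f$ by $[f]$.
\end{definition}

A radical $f$ has a weight $k\in\Q$, and an expansion in fractional powers of $q$ with coefficients in a number field. A function in $\cF^\times$ of level $h\geq3$ has an $n$-th root on $\cH$ if and only if its divisor on $Y(h)$ is divisible by $n$. This condition is Galois invariant, so $G$ acts on radicals, and on $\Pi$, through the coefficients.

The group $\mathrm{GL}_2^+(\Q)$ acts on $\Pi$ on the right by $[f]|\gamma=[(cz+d)^{-k}f(\gamma z)]$. This is well defined because $\eta(az+b)/\eta(z)\in\cF$ for rational $a>0$ and $b$. Each class is fixed by a congruence subgroup, so by strong approximation the action of $\SL_2(\Q)$ extends to $\SL_2(\mathbb A_f)$, with open stabilisers. In particular each $\SL_2(\Q_\ell)$ acts on $\Pi$. We put $V_d[f]=[f(dz)]$. On classes fixed by $u(1)$ we define, for a prime $\ell$,
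\[
U_\ell[f]=\sum_{b=0}^{\ell-1}\Bigl[f\Bigl(\frac{z+b}{\ell}\Bigr)\Bigr],\qquad T_\ell=U_\ell+V_\ell .
\]
These operators commute with $G$, and $U_\ell V_\ell=\ell$.

An \textbf{eigenradical} of level $N$ is a radical $f$ of weight zero with $f(\gamma z)=\nu_f(\gamma)f(z)$ for a character $\nu_f$ of $\Gamma_0(N)$. The character has finite order and determines $f$ up to $\cF_N^\times$. We put $\nu_f^\sigma=\nu_{f^\sigma}$. Kummer theory identifies the $G$-module $H^1(Y_0(N)_{\Qb},\mu_\infty)$ with the group of those $\nu_f$ which are trivial on the elliptic elements. We obtain an exact sequence
\[
0\longrightarrow A^c(N)\longrightarrow A(N)\xrightarrow{\ \pi\ }\Pi,\qquad \pi(\nu_f)=[f].
\]

The values $\nu_f(u^\pm)$ are determined by the orders of $f$ at the rational cusps $\infty$ and $0$. Hence
\begin{equation}\label{eq:unip}
\nu_f^\sigma(u^\pm)=\nu_f(u^\pm).
\end{equation}
On modular functions with cyclotomic coefficients, $\sigma$ acts as $\diag(1,\chi(\sigma))\in\mathrm{GL}_2(\widehat\Z)$, see \cite[Theorem~6.6 and Proposition~6.9]{Sh}. This matrix commutes with $\T$. Hence
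\begin{equation}\label{eq:torus}
\nu^\sigma|_\T=\nu^{\chi(\sigma)}|_\T\qquad\text{for every congruence character $\nu$ with $\nu(-1)=1$.}
\end{equation}

\subsection{Congruence covers}
We define the \textbf{sign characters} of $\Gamma_0(N)$ as follows. If $N$ is odd, they are the two characters of $\SL_2(\mathbb F_2)\simeq S_3$. If $N$ is even, they are the four characters generated by $\mat abcd\mapsto(-1)^b$ and $\mat abcd\mapsto(-1)^{c/N}$. We view Dirichlet characters modulo $N$ as characters of $\Gamma_0(N)$ through the entry $d$.

\begin{proposition}\label{prop:cong}
The group $A^c(N)$ consists of the products of a Dirichlet character modulo $N$ and a sign character which are trivial on $-1$ and on the elliptic elements. Its order is $\gcd(2,N)\varphi(N)/e(N)$.
\end{proposition}

\begin{proof}
By \eqref{eq:unip} and \eqref{eq:torus}, an even congruence character $\nu$ satisfies $\nu^\sigma=\nu^{\chi(\sigma)}$ for all $\sigma$ if and only if $\nu(u^\pm)^2=1$. In that case the two signs depend only on the $2$-adic components of $u^\pm$, so they agree when $N$ is odd. After dividing by a sign character we may therefore assume that $\nu(u^\pm)=1$. The closed subgroup generated by $u^\pm$ is the kernel of $d\colon K\to(\Z/N\Z)^\times$, which proves the first claim.

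The products in question are the characters of a quotient of $\Gamma_0(N)$ of order $2\gcd(2,N)\varphi(N)$. The entries $d$ of the elements of order $3$ run through the roots of $x^2+x+1$ modulo $N$, and these generate a group of order $e_3$. The entries $d$ of the elements of order $4$ run through the roots of $x^2+1$. Such an element is odd in $S_3$ when $N$ is odd, and has $b$ and $c/N$ odd when $N$ is even. So the images of these elements and of $-1$ generate a group of order $2e_2$.
\end{proof}

\subsection{Reduction of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorem~\ref{thm:B}(a) is Proposition~\ref{prop:cong}. Parts (b) and (c) describe the image of $\pi$, and are proved in Propositions~\ref{prop:oddimage} and~\ref{prop:twoimage}.

The odd parts of $\varphi(N)$ and $\rho(N)$ agree, so (a) and (b) give the odd part of Theorem~\ref{thm:A}. Suppose that $8\nmid N$. Then the $2$-part of $w^{-1}\prod_d w_d$ is $2^{\sigma_0(N)-1}$. Moreover $\varphi(N)/\rho(N)$ is $2^s$ if $4\nmid N$, and $2^{s+1}$ otherwise. In every case $\gcd(2,N)\varphi(N)2^\lambda=\rho(N)2^{\sigma_0(N)-1}$, as required.
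\end{proof}

\begin{example}
If $X_0(N)$ has genus zero, then $J_0(N)_{\mathbf m}$ is a torus, and one finds directly that $|A(N)|=\frac12\prod_d w_d$. This agrees with Theorem~\ref{thm:A}, since $2\rho(N)=e(N)w$ at all these levels. For $N=15$ we get $A(15)\simeq\Z/4\Z\oplus(\Z/2\Z)^2$, and a noncongruence double cover is given by the square root of $\bigl(\eta(z)\eta(15z)/(\eta(3z)\eta(5z))\bigr)^3$.
\end{example}

\section{A $q$-expansion principle}\label{sec:q}

From now on we fix a prime $p$. In this section we attach a $p$-adic expansion to each class in $\Pi[p^\infty]$, show that the expansions determine the class, and deduce a lemma for lowering the level.

\subsection{The expansion of a class}
Let $\Lambda$ be the group of power series in some $q^{1/h}$ with constant term $1$ and with coefficients in the ring of integers of some finite extension of $\Q_p$. Let $\iota\colon\Qb\to\Qb_p$ be an embedding.

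Let $f$ be a radical with $f^n\in\cF^\times\eta^\Z$, where $n$ is a power of $p$. Then $f^n$ is a quotient of two series with bounded denominators. For suitable $h$, the Tate curve identifies the punctured open unit disc in $q^{1/h}$ with an open subset of $Y(h)$. So the zeros and poles of $\iota(f^n)$ in this disc have multiplicities divisible by $n$. Weierstrass preparation now gives a unique factorisation
\begin{equation}\label{eq:weier}
\iota(f)=c\,q^a\,R\,\omega .
\end{equation}
Here $c$ is a constant, $R$ is a rational function of $q^{1/h}$ with $R(0)=1$ whose finite zeros and poles lie in the open unit disc, and $\omega$ is a series with constant term $1$ and $\omega^n\in\Lambda$.

The class of $\omega$ modulo $\Lambda$ depends only on $[f]$, and we denote it by $\kappa_\iota([f])$. The map $\kappa_\iota$ is a homomorphism, compatible with the substitutions $z\mapsto az+b$ for rational $a>0$ and $b$.

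\begin{theorem}[{\cite[Theorem~1.0.1 and Remark~6.3.1]{CDT}}]\label{thm:CDT}
A modular function for a finite index subgroup of $\SL_2(\Z)$ which is holomorphic on $\cH$, meromorphic at the cusps, and has algebraic integer coefficients at $\infty$, is modular for a congruence subgroup.
\end{theorem}

\begin{proposition}\label{prop:qexp}
Let $\phi\in\Pi[p^\infty]$. If $\kappa_\iota(\phi)=1$ for every $\iota$, then $\phi=0$.
\end{proposition}

\begin{proof}
Write $\phi=[f]$ with $f^n\in\cF^\times\eta^\Z$ and $n$ a power of $p$. Let $k$ be the weight of $f$.

Suppose first that $2k\in\Z$. Multiply $f$ by a power of $\eta$, a polynomial in $j$ and a constant, so that $k=0$, the function $f$ is holomorphic on $\cH$, and $f^n$ has integral coefficients. The factorisation \eqref{eq:weier} exists at every finite place, and $R$ is now a polynomial. The series $\omega$ is integral at the places above $p$ by hypothesis, and at the other places because $n$ is a unit there. So $f$ has bounded coefficients at each finite place. Since the Gauss norm is multiplicative and $f^n$ is integral, $f$ is integral. By Theorem~\ref{thm:CDT} we have $f\in\cF$.

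In general, apply this to the classes $\phi|u(x)-\phi$, which have weight zero. We find that $\phi$ is fixed by $u(x)$ for all $x\in\Q$. It is also fixed by a congruence subgroup, and hence by $\SL_2(\Q)$. We show that this forces $2k\in\Z$.

Let $E$ be the group of pairs $(\gamma,J)$, where $\gamma\in\SL_2(\mathbb R)$ and $J$ is a branch of $(cz+d)^k$ times a constant of modulus one. It is a central extension of $\SL_2(\mathbb R)$ by the circle, and its class has the same order as $k$ has in $\Q/\Z$. The map $\gamma\mapsto(\gamma,f(\gamma z)/f(z))$ splits $E$ over a congruence subgroup. As $\phi$ is invariant, this splitting agrees with each of its $\SL_2(\Q)$-conjugates on some congruence subgroup. We can therefore complete $E|_{\SL_2(\Q)}$ along the splitting, and obtain a topological central extension of $\SL_2(\mathbb A_f)$. Its difference with $E$ is a topological central extension of $\SL_2(\mathbb A)$ by the circle which splits over $\SL_2(\Q)$. By Moore's computation of the metaplectic kernel \cite{Mo}, see also \cite{PR}, such extensions form a group of order $2$. Hence $2k\in\Z$.
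\end{proof}

\subsection{Admissible classes}
We fix $\iota$ and write $\kappa=\kappa_\iota$. Put $\mathcal O_t=\Z_p[\zeta_{p^t}]$ and $\mathcal O=\bigcup_t\mathcal O_t$.

\begin{definition}\label{def:adm}
A class $\phi\in\Pi[p^\infty]$ is \textbf{admissible} if
\begin{enumerate}
\item[(a)] it is fixed by $\Gamma_0(M)$ for some $M$;
\item[(b)] $\phi^\sigma=\chi(\sigma)\phi$ for all $\sigma\in G$;
\item[(c)] $T_\ell\phi=(1+\ell)\phi$ for all but finitely many primes $\ell$;
\item[(d)] $\kappa(\phi)$ has a representative $\omega$ with $\omega^{p^t}\in1+q\mathcal O_t[[q]]$ for some $t$.
\end{enumerate}
Its \textbf{$\ell$-level} is the least possible value of $v_\ell(M)$ in (a). We define $a_m(\phi)\in\mathcal O[1/p]/\mathcal O$ to be the coefficient of $q^m$ in $-q\omega'/\omega$. It does not depend on the choice of $\omega$ in (d).
\end{definition}

The admissible classes form a group which is stable under all $V_d$ and $U_\ell$. By (b), every $\kappa_{\iota'}(\phi)$ is a power of $\kappa(\phi)$. For $\sigma\in\mathrm{Gal}(\Qb_p/\Q_p)$ we have
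\begin{equation}\label{eq:am}
a_m(U_\ell\phi)=a_{m\ell}(\phi),\qquad a_m(V_d\phi)=d\,a_{m/d}(\phi),\qquad \sigma(a_m(\phi))=\chi(\sigma)a_m(\phi),
\end{equation}
where $a_{m/d}=0$ if $d\nmid m$.

\begin{lemma}\label{lem:adm}
Every class in $\pi(A(N))[p^\infty]$ is admissible.
\end{lemma}

\begin{proof}
Let $\nu_f\in A(N)$ have order $n=p^t$. Conditions (a) and (b) are clear. For $\ell\nmid Np$, the Eichler--Shimura relation $T_\ell=\mathrm{Frob}_\ell+\ell\,\mathrm{Frob}_\ell^{-1}$ holds on $H^1(Y_0(N)_{\Qb},\mu_n)$, see \cite[Section~4]{De}. This gives (c). On $\mathrm{Gal}(\Qb/\Q(\zeta_n))$, the map $\sigma\mapsto f^\sigma/f$ is a cocycle with values in $\cF_N^\times$. By Hilbert's Theorem~90 we may choose $f$ with $f^n\in\Q(\zeta_n)((q))$, and (d) follows.
\end{proof}

For $\ell\neq p$ we put $D_\ell=1-\ell^{-1}V_\ell U_\ell$, so that $U_\ell D_\ell=0$. On an admissible class, $V_\ell U_\ell$ is the sum of the translates by the matrices $u(b/\ell)\in\SL_2(\Q_\ell)$ with $0\leq b<\ell$. Thus $D_\ell$ is given by an element of the group ring of $\SL_2(\Q_\ell)$.

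\begin{lemma}\label{lem:lower}
Let $\phi$ be admissible and let $\ell$ be a prime. If $\ell\neq p$, assume that $D_\ell\phi=0$. If $\ell=p$, assume that $a_m(\phi)=0$ whenever $p\nmid m$. Then $\phi=V_\ell\phi'$ for an admissible class $\phi'$. If $\phi\neq0$, the $\ell$-level of $\phi'$ is smaller than that of $\phi$.
\end{lemma}

\begin{proof}
We first check that $\omega$ in Definition~\ref{def:adm}(d) can be taken to be a series in $q^\ell$. This is clear for $\ell\neq p$. For $\ell=p$, divide $\omega$ successively by factors $1-c_mq^m$, with $p\nmid m$ and $c_m\in\mathcal O_t$, so as to make the coefficients of $q\omega'/\omega$ of index prime to $p$ vanish.

By Proposition~\ref{prop:qexp}, the class $\phi$ is fixed by $u(1/\ell)$. Put $\phi'=V_\ell^{-1}\phi$. If $\phi$ is fixed by $\Gamma_0(\ell M)$, then $\phi'$ is fixed by $u(1)$ and by the matrices in $\Gamma_0(M)$ with $\ell\mid b$. These generate $\Gamma_0(M)$. So $\phi'$ is admissible, and its $\ell$-level is smaller unless $\phi$ has $\ell$-level zero.

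In that last case $\phi$ is fixed by $\SL_2(\Z_\ell)$ and $u(1/\ell)$, which generate $\SL_2(\Q_\ell)$. Hence it is fixed by the rational matrices $u(\ell^{-j})$ for all $j$. If $\kappa(\phi)\neq1$, we may choose $\omega=1+cq^m+\cdots$ with $c$ not integral. For a root of unity $\zeta$ of order $\ell^j$, the series
\[
\omega(\zeta q)/\omega(q)=1+c(\zeta^m-1)q^m+\cdots
\]
must be integral. This is impossible, as $|\zeta^m-1|_p\to1$ when $j\to\infty$. So $\kappa(\phi)=1$, and $\phi=0$ by Proposition~\ref{prop:qexp}.
\end{proof}

\section{The image of the map $\pi$}\label{sec:im}

In this section we construct admissible classes from Siegel functions, and show that the image of $\pi$ lies in their span.

\subsection{The classes $\phi_n$}
For $v\in\Q^2\smallsetminus\Z^2$ let $g_v\in\cF$ be the Siegel function \cite[Chapter~2, \S1]{KuL}. It has no zeros or poles on $\cH$. Up to constants, it depends only on $\pm v$ modulo $\Z^2$ and satisfies $g_v(\gamma z)=g_{v\gamma}(z)$ for $\gamma\in\SL_2(\Z)$.

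Let $n>2$ be a power of $p$. For $c\in(\Z/n\Z)^\times$, let $G_c$ be the product of the functions $g_{(a/n,b/n)}(nz)$ over the pairs $\pm(a,b)$ modulo $n$ with $ab=c$, normalised to have leading coefficient $1$. The product formula for $g_v$ gives
\begin{equation}\label{eq:Gc}
G_c=q^{(1-p)/24}\prod_{m\geq1,\ p\nmid m}\bigl(1-\zeta_n^{c\bar m}q^m\bigr).
\end{equation}
As $\sum_c\bar c=0$, the function \eqref{eq:fn} is $f_n=\prod_cG_c^{\bar c/n}$.

\begin{definition}
We put $\phi_n=[f_n]$. We also put $\xi=\phi_p$ if $p$ is odd, and $\xi=[\sqrt\eta\,]$ if $p=2$. In both cases $p\xi=0$.
\end{definition}

\begin{lemma}\label{lem:phi}
The classes $\phi_n$ and $\xi$ are admissible, and satisfy Definition~\ref{def:adm}(c) for all $\ell\neq p$. The function $f_n$ is an eigenradical of level $n^2$, and $f_n(W_{n^2}z)f_n(z)$ is constant. Moreover:
\begin{enumerate}
\item[(a)] if $p$ is odd, then $U_p\xi=0$, and $p\phi_n=V_p\phi_{n/p}$ for $n>p$;
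\item[(b)] if $p=2$, then $\xi$ is fixed by $\SL_2(\Z)$, $a_1(\xi)=1/2$, and $2\phi_4=(V_2+V_8)\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
After the substitution $z\mapsto z/n$, the group $\Gamma_0(n^2)$ acts on the pairs $(a,b)$ through diagonal matrices of determinant one, and $W_{n^2}$ acts by $(a,b)\mapsto(b,-a)$. Up to constants, the former fixes $G_c$ and the latter sends it to $G_{-c}$.

From \eqref{eq:Gc} we read off that $G_c^\sigma=G_{\chi(\sigma)c}$, and that $T_\ell$ sends $G_c$ to a constant times $G_{\ell c}G_{c/\ell}^\ell$ for $\ell\neq p$. This gives conditions (b) and (c) for $\phi_n$, and (d) is clear. The claims about $\sqrt\eta$ hold because $T_\ell$ sends $\eta$ to a constant times $\eta^{\ell+1}$.

For $n=p$, the image of $G_c$ under $U_p$ is independent of $c$, so $U_p\phi_p=0$. For $n>p$, the product of the $G_c$ over a residue class modulo $n/p$ is the corresponding function for $n/p$, evaluated at $pz$. This proves (a). Finally, for $n=4$ we have $2\phi_4=[\sqrt{G_1G_{-1}}\,]$ and $G_1G_{-1}=\eta(4z)^2/(\eta(2z)\eta(8z))$.
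\end{proof}

\begin{lemma}\label{lem:lead}
Let $p$ be odd. Then $p\,a_m(\phi)=0$ for every admissible $\phi$ and every $m$. The elements $a_1(\phi_n)$, for $n=p,p^2,\dots$, are linearly independent over $\mathbb F_p$.
\end{lemma}

\begin{proof}
The Galois module $\mathcal O$ is the direct sum of the modules $M_n$ spanned by the primitive $n$-th roots of unity, for $n=p,p^2,\dots$. Let $a\in M_n[1/p]/M_n$ satisfy $\sigma(a)=\chi(\sigma)a$ for all $\sigma$. If $n=p$, then $(1+p)a=a$. If $n>p$, the trace to $\Q_p(\zeta_{n/p})$ kills $M_n$. So $a$ is killed by $\sum_{j=0}^{p-1}(1+n/p)^j$, which has valuation one. In both cases $pa=0$, and the first claim follows from \eqref{eq:am}.

Next, $a_1(\phi_n)=\frac1n\sum_c\bar c\,\zeta_n^c$ lies in $M_n[1/p]/M_n$, so it suffices to see that it is nonzero. For $n=p$ the $\zeta_n^c$ are a basis of $M_n$. For $n>p$, a sum $\sum_c x_c\zeta_n^c$ lies in $nM_n$ only if $x_c$ modulo $n$ depends only on $c$ modulo $n/p$. This fails for $x_c=\bar c$.
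\end{proof}

\subsection{Classes killed by $p$}

\begin{proposition}\label{prop:orderp}
Every admissible class killed by $p$ is a linear combination of the classes $V_d\xi$ with $d\geq1$.
\end{proposition}

\begin{proof}
Let $S$ be a finite set of primes different from $p$. Consider the admissible classes $\phi$ killed by $p$ for which $M$ in Definition~\ref{def:adm}(a) is supported on $S\cup\{p\}$, and (c) holds outside $S\cup\{p\}$. For $S'\subset S$, let $\cB_{S'}$ be the group of such classes with $U_\ell\phi=0$ for all $\ell\in S'$, and put $\xi_{S'}=\prod_{\ell\in S'}D_\ell\,\xi$. We prove by descending induction on $S'$ that $\cB_{S'}$ is spanned by the $V_d\xi_{S'}$ with $d$ supported on $(S\smallsetminus S')\cup\{p\}$. The proposition is the case $S'=\emptyset$.

\smallskip
\textbf{Step 1: the coefficient $a_1(\phi)$ is a multiple of $a_1(\xi)$.}
Write $\phi=[f]$. On $\mathrm{Gal}(\Qb/\Q(\zeta_p))$, the cocycle $f^\sigma/f$ takes values in $\cF^\times$. By Hilbert's Theorem~90 we may assume that $f$ has coefficients in $\Q(\zeta_p)$. The series given by \eqref{eq:weier} then has coefficients in $\Q_p(\zeta_p)$. It differs from the series $\omega$ of Definition~\ref{def:adm}(d) by a factor in $\Lambda$. Comparing coefficients of $q$, we get $a_1(\phi)\in p^{-1}\mathcal O_1/\mathcal O_1$. This is the regular representation of $\mathrm{Gal}(\Q_p(\zeta_p)/\Q_p)$ over $\mathbb F_p$, so its $\chi$-eigenspace is a line. That line contains $a_1(\xi)\neq0$.

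\smallskip
\textbf{Step 2: the case $S'=S$.}
Let $\phi\in\cB_S$. By Step~1 there is $c\in\mathbb F_p$ with $a_1(\phi-c\xi_S)=0$. The Hecke relations and \eqref{eq:am} give $a_m(\phi-c\xi_S)=0$ for all $m$ prime to $p$. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:step}
\phi=c\,\xi_S+V_p\phi'\qquad\text{with }\phi'\in\cB_S .
\end{equation}
We argue by induction on the $p$-level of $\phi$. It suffices to show that the $p$-level of $c\xi_S$ is at most that of $\phi$, for then $\phi'$ is zero or has smaller $p$-level. The $p$-level of $\xi_S$ is zero if $p=2$, and at most $2$ if $p$ is odd. So we may assume that $p$ is odd and that $\phi$ has $p$-level at most one. We claim that then $c=0$.

By \eqref{eq:step} and Lemma~\ref{lem:phi}(a) we have $U_p\phi=p\phi'=0$. The class $\psi=V_p^{-1}\phi$ is fixed by the subgroup of $\SL_2(\Z_p)$ defined by $p\mid b$. The matrices $u(0),\dots,u(p-1)$ and $W_1$ represent the right cosets of this subgroup. So the trace of $\psi$ to $\SL_2(\Z_p)$ is $U_p\phi+\psi|W_1=\psi|W_1$, where $W_1$ acts through $\SL_2(\Z_p)$. It follows that $\psi$ is fixed by $\SL_2(\Z_p)$. Hence $\phi$ is fixed by $u=u(1/p)\in\SL_2(\Q_p)$, and by \eqref{eq:step} so is $c\xi_S$.

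Let $\tau=p^{-1}W_{p^2}$, viewed in $\SL_2(\Q_p)$. The class $\xi$ is fixed by $\SL_2(\Z_\ell)$ for all $\ell\neq p$, so Lemma~\ref{lem:phi} gives $\xi|\tau=-\xi$. The operators $D_\ell$ commute with $\SL_2(\Q_p)$, so $\xi_S|\tau=-\xi_S$. Therefore $c\xi_S$ is also fixed by $\tau u\tau^{-1}$, and hence by $u\cdot\tau u\tau^{-1}\cdot u=\tau^{-1}$. Thus $2c\xi_S=0$. As $a_1(\xi_S)\neq0$, we get $c=0$.

\smallskip
\textbf{Step 3: removing a prime.}
Let $\ell\in S\smallsetminus S'$, assume the claim for $S'\cup\{\ell\}$, and let $\phi\in\cB_{S'}$. Then $D_\ell\phi\in\cB_{S'\cup\{\ell\}}$. So $D_\ell\phi=D_\ell\psi$, where $\psi$ is a combination of the permitted classes $V_d\xi_{S'}$ with $\ell\nmid d$. The class $\psi$ has $\ell$-level zero. By Lemma~\ref{lem:lower} we have $\phi-\psi=V_\ell\phi'$, where $\phi'\in\cB_{S'}$ is zero or has smaller $\ell$-level than $\phi$. We conclude by induction on the $\ell$-level.
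\end{proof}

\subsection{Bounds for the image}
For odd $p$, let $\cE_p(N)$ be the group generated by the classes $V_d\phi_n$, where $n>1$ is a power of $p$ and $dn^2\mid N$.

\begin{proposition}\label{prop:odd}
Let $p$ be odd. Then $\pi(A(N))[p^\infty]\subset\cE_p(N)$, and
\[
\cE_p(N)\simeq\bigoplus_{d\mid N}\Z/p^{v_p(w_d)}\Z .
\]
\end{proposition}

\begin{proof}
Let $\cE$ be the span of all the $V_d\phi_n$. By Lemma~\ref{lem:phi}(a), each element of $\cE$ can be written as
\begin{equation}\label{eq:normal}
\sum_{d,n}c_{d,n}V_d\phi_n\qquad\text{with }|c_{d,n}|<p/2 .
\end{equation}
This expression is unique. Indeed, in the difference of two distinct expressions take the least $d$ with a nonzero coefficient. By Lemma~\ref{lem:lead}, the coefficient of $q^d$ in the corresponding product of the $f_n(dz)$ is not integral.

We show by induction on the order that every admissible $\phi$ lies in $\cE$. We may assume that $p\phi\in\cE$, and we write $p\phi$ in the form \eqref{eq:normal}. By Lemma~\ref{lem:lead}, all $a_m(p\phi)$ vanish. If some $d$ prime to $p$ occurred, the least such $d$ would give $a_d(p\phi)\neq0$, by \eqref{eq:am} and the same lemma. So $p\phi\in V_p\cE=p\cE$. Thus $\phi$ differs from an element of $\cE$ by an admissible class killed by $p$, and Proposition~\ref{prop:orderp} applies.

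Now let $\phi\in\pi(A(N))[p^\infty]$ be written as in \eqref{eq:normal}. Choose a multiple $N'$ of $N$ and of all the $dn^2$ that occur. By Lemma~\ref{lem:phi},
\begin{equation}\label{eq:fricke}
V_{N'/N}(\phi|W_N)=\phi|W_{N'}=-\sum_{d,n}c_{d,n}V_{N'/(dn^2)}\phi_n .
\end{equation}
The involution $W_N$ is defined over $\Q$, so it preserves $A(N)$, and $\phi|W_N\in\cE$. By uniqueness, $N'/N$ divides every $N'/(dn^2)$ that occurs. That is, $dn^2\mid N$.

By uniqueness again, $\cE_p(N)$ has order $p^i$, where $i$ is the number of pairs $(d,n)$ with $dn^2\mid N$. This number is $\sum_{d\mid N}v_p(w_d)$. Put $r=v_p(N)$. By Lemma~\ref{lem:phi}(a), the group is generated by the classes $V_{mp^{j-k}}\phi_{p^k}$, where $m\mid N$ is prime to $p$, $0<j<r$ and $k=\min(j,r-j)$. Such a class is killed by $p^k$, which is the $p$-part of $w_{mp^j}$. Comparing orders gives the isomorphism.
\end{proof}

\begin{proposition}\label{prop:two}
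Let $p=2$. The classes $V_d\xi$ are linearly independent over $\mathbb F_2$. If $8\nmid N$, those with $d\mid N$ span a group containing $\pi(A(N))[2^\infty]$.
\end{proposition}

\begin{proof}
Independence follows as before from $a_1(\xi)\neq0$. An element of $\pi(A(N))$ killed by $2$ is a sum of classes $V_d\xi$, by Proposition~\ref{prop:orderp}. Since $\xi|W_1=\xi$, the argument of \eqref{eq:fricke} shows that $d\mid N$ in each term. It remains to exclude an element $\phi\in\pi(A(N))$ of order $4$. Write $2\phi=\sum_{d\mid N}r_dV_d\xi$ with $r_d\in\{0,1\}$.

The normalised trace $\mathrm{tr}\colon\mathcal O\to\Z_2$ fixes $\Z_2$ and kills the roots of unity of order at least $4$. Taking $\chi(\sigma)=-1$ in $\Z_2^\times$ in \eqref{eq:am}, we get $\mathrm{tr}\,a_m(2\phi)=0$ for all $m$. But the least odd $d$ with $r_d=1$ would give $a_d(2\phi)=1/2$. Hence $r_d=0$ when $d$ is odd. Applying this to $\phi|W_N$, we get $r_d=0$ when $N/d$ is odd. Since $2\phi\neq0$ and $8\nmid N$, we must have $v_2(N)=2$ and
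\[
2\phi=PV_2\xi,\qquad\text{where }P=\sum_{d\text{ odd}}r_{2d}V_d\neq0 .
\]
By Lemma~\ref{lem:phi}(b), the admissible class $P\phi_4-\phi-V_4\phi$ is killed by $2$. So
\begin{equation}\label{eq:four}
P\phi_4=\phi+V_4\phi+(\text{a sum of classes }V_d\xi).
\end{equation}

Consider $a=u(1/4)$ and $b=\mat10{-4}1$ in $\SL_2(\Q_2)$. They satisfy $aba=bab$. Hence the element
\[
\Omega=(b-1)(1-a+ab)
\]
of the group ring kills every class fixed by $b$, and also every class fixed by $a$. The class $\phi$ is fixed by $b$, and $V_4\phi$ is fixed by $a$. The class $V_d\xi$ is fixed by $b$ if $v_2(d)\leq2$, and by $a$ otherwise. So $\Omega$ kills the right-hand side of \eqref{eq:four}.

To compute its effect on the left-hand side, write $\langle x,y\rangle$ for the class of $g_{(x/4,y/4)}(4z)^{1/4}$, and put
\[
X=\langle1,0\rangle-\langle1,2\rangle,\qquad Y=\langle0,1\rangle-\langle2,1\rangle,\qquad Z=\langle1,1\rangle-\langle1,-1\rangle=\phi_4 .
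\]
We have $\langle x,y\rangle|a=\langle x,x+y\rangle$ and $\langle x,y\rangle|b=\langle x-y,y\rangle$. So $a$ sends $(X,Y,Z)$ to $(Z,Y,-X)$, and $b$ sends it to $(X,-Z,Y)$. Therefore
\[
Z|\Omega=(Y-Z)-(Y+X)+(X-Z)=-2Z .
\]
Replacing $(a,b)$ by $(a^{-1},b^{-1})$ gives the same result. For odd $d$, moving $\Omega$ past $V_d$ replaces $(a,b)$ by $(a^d,b^{1/d})$, and here only $d$ modulo $4$ matters. We conclude that
\[
0=(P\phi_4)|\Omega=-2P\phi_4=P(V_2+V_8)\xi ,
\]
which contradicts the independence of the $V_d\xi$.
\end{proof}

\section{The kernel of $\partial$}\label{sec:ker}

It remains to decide which of the classes found in Section~\ref{sec:im} come from $A(N)$. We first define the obstruction, and then treat the odd primes and the prime $2$ in turn.

\begin{definition}
Let $f$ be an eigenradical of level $N$ with $[f]^\sigma=\chi(\sigma)[f]$ for all $\sigma\in G$. Then $\theta_\sigma=\nu_f^\sigma\,\nu_f^{-\chi(\sigma)}$ is a congruence character. We define $\partial[f]$ to be the function $\sigma\mapsto\theta_\sigma|_\T$.
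\end{definition}

By \eqref{eq:torus}, this depends only on $[f]$. The map $\partial$ is a homomorphism, it is compatible with raising the level, and it is trivial on $\pi(A(N))$. Since $\diag(d,1)$ commutes with $\T$, we have
\begin{equation}\label{eq:dV}
\partial(V_d[f])=\partial[f].
\end{equation}

\begin{lemma}\label{lem:nonzero}
If $p$ is odd, then $\partial\phi_p$ is nontrivial.
\end{lemma}

\begin{proof}
Take $\sigma$ with $\chi(\sigma)\equiv1+p\pmod{p^2}$. Then $f_p^\sigma=f_p$, so $\theta_\sigma$ is a power of the character of $f_p^{\,p}\in\cF$, with exponent prime to $p$. It suffices to show that this character has order divisible by $p$ on $\T$. We may compute with $f_p(z/p)^p$, which is a constant times $\prod g_{(a/p,b/p)}^{\overline{ab}}$. The product runs over $(p-1)^2/2$ pairs $\pm(a,b)$.

By \cite[Chapter~2, \S1]{KuL} we have $g_v(\gamma z)=g_{v\gamma}(z)$ for $\gamma\in\Gamma(12)$, and
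\[
g_{v+m}=\pm\ee\bigl((v_1m_2-v_2m_1)/2\bigr)\,g_v\qquad\text{for }m\in\Z^2 .
\]
Choose $\gamma\in\Gamma(12)$ close to the element of $\T$ which is $\diag((1+p)^{-1},1+p)$ at $p$ and the identity elsewhere. For $v=(a/p,b/p)$, the vector $v\gamma-v$ is integral and congruent to $(-a,b)$ modulo $p$. So $\gamma$ multiplies $g_v$ by $\pm\zeta_p^{ab}$. It multiplies the whole product by $\pm\zeta_p^{(p-1)^2/2}$, which has order divisible by $p$.
\end{proof}

\begin{proposition}\label{prop:oddimage}
Let $p$ be odd. Then $\pi(A(N))[p^\infty]$ is the group $\mathcal K$ generated by the classes $V_d\phi_n-\phi_n$ with $dn^2\mid N$. Moreover $\cE_p(N)\simeq\mathcal K\oplus\Z/p^{v_p(w)}\Z$.
\end{proposition}

\begin{proof}
If $p^2\nmid N$, all these groups vanish by Proposition~\ref{prop:odd}. So assume that $k=v_p(w)\geq1$. By Lemma~\ref{lem:phi}(a), the group $\cE_p(N)/\mathcal K$ is generated by $\phi_{p^k}$, and $p^{k-1}\phi_{p^k}\equiv\phi_p$ modulo $\mathcal K$. The map $\partial$ is trivial on $\mathcal K$ by \eqref{eq:dV}. By Lemma~\ref{lem:nonzero} it is therefore injective on the cyclic group $\langle\phi_{p^k}\rangle$ of order $p^k$. Hence $\cE_p(N)=\mathcal K\oplus\langle\phi_{p^k}\rangle$, and $\mathcal K$ is the kernel of $\partial$ on $\cE_p(N)$. In particular $\pi(A(N))[p^\infty]\subset\mathcal K$.

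Conversely, let $f=f_n(dz)/f_n(z)$ with $dn^2\mid N$. By \eqref{eq:fn} and Lemma~\ref{lem:phi}, this is an eigenradical of level $N$ with order zero at the cusps $\infty$ and $0$. So $\nu_f(u^\pm)=1$. Each $\theta_\sigma$ is then trivial on $u^\pm$ by \eqref{eq:unip}, and trivial on $\T$ by \eqref{eq:dV}. Thus $\theta_\sigma=1$. As $p^2\mid N$, the group $\Gamma_0(N)$ has no element of order $p$, so the $p$-primary component of $\nu_f$ is trivial on the elliptic elements. This component lies in $A(N)$ and maps to $[f]$.
\end{proof}

\begin{proposition}\label{prop:twoimage}
Let $p=2$ and $8\nmid N$. A class $\sum_{d\mid N}r_dV_d\xi$ lies in $\pi(A(N))$ if and only if
\begin{equation}\label{eq:cond}
\sum_{v_2(d)=i}r_d\equiv0\quad(0\leq i\leq v_2(N)),\qquad\sum_dv_\ell(d)\,r_d\equiv0\quad(\ell\mid N,\ \ell\text{ an odd prime})
\end{equation}
modulo $2$. In that case it is the class of the square root of an eta quotient on $X_0(N)$.
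\end{proposition}

The $v_2(N)+1+s$ conditions \eqref{eq:cond} are independent, as one sees from the coordinates $r_{2^i}$ and $r_\ell$. The square root of an eta quotient on $X_0(N)$ defines an element of $A(N)[2]$. So this proposition and Proposition~\ref{prop:two} prove Theorem~\ref{thm:B}(c).

\begin{proof}
Suppose that the class is $\pi(\alpha)$. It has weight zero, so $\sum_d r_d$ is even. Changing $r_1$ by an even integer, we may assume that $\sum_d r_d=0$. The eigenradical $f=\sqrt{h_r}$ has rational coefficients. So for complex conjugation $\sigma$ we have $\theta_\sigma=\nu_f^2=\nu_{h_r}$. As $\partial[f]$ is trivial, $\Delta(r)$ is a square.

Next, $\alpha=\nu_f\nu$ for a congruence character $\nu$. We have $\alpha(u^+)^2=1$ by \eqref{eq:unip}. We also have $\nu(u^+)^{24}=1$, because $u(1)$ is conjugate in $K$ to $u(t^2)$ for every $t\in\widehat\Z^\times$. Since $\nu_f(u^+)=\ee(x(r)/48)$, the integer $x(r)$ is even. This is the condition for $i=0$. The condition for $i=1$, and those at the odd primes, hold because $\Delta(r)$ is a square. The condition for $i=2$ then follows from $\sum_d r_d=0$.

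Conversely, assume \eqref{eq:cond}. Choose integers $r_d$ with the given parities for which the sums over $v_2(d)=i$ are zero. Then $\Delta(r)$ is a square, and $x(r)$ and $y(r)$ are even. We may multiply $h_r$ by the square of any eta quotient of weight zero, and we may cube it. So it suffices to arrange that $x(r)\equiv y(r)\equiv0\pmod8$.

Suppose that $4\mid N$. The quotients $\eta(z)/\eta(2z)$ and $\eta(Nz)/\eta(Nz/2)$ have $(x,y)$ equal to $(-1,N/2)$ and $(N/2,-1)$. These vectors generate $(\Z/4\Z)^2$, and we are done.

Suppose that $4\nmid N$. Write $d'$ for the odd part of $d$, and put $x'(r)=\sum_dr_dd'=\sum_dr_d(d'-1)$. As $\Delta(r)$ is a square, $x'(r)$ is divisible by $4$. It is divisible by $8$ if all odd primes dividing $N$ are $1$ modulo $4$. Otherwise some $\ell\mid N$ is $3$ modulo $4$, and we multiply by $(\eta(\ell z)/\eta(z))^2$ if necessary to get $8\mid x'(r)$. For odd $N$ we now have $x(r)=x'(r)$ and $y(r)\equiv Nx'(r)\pmod8$, as required. For even $N$ we have
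\[
x(r)+\tfrac N2\,y(r)\equiv3x'(r)\equiv0\pmod8 .
\]
Multiplication by $(\eta(z)/\eta(2z))^2$ preserves $x'(r)$ and lowers $x(r)$ by $2$. So we can make $x(r)$, and with it $y(r)$, divisible by $8$.
\end{proof}

\section{Subgroups of $\mu$-type of $J_0(N)$}\label{sec:mu}

We end by singling out the unramified covers at squarefree level. The maximal $\mu$-type subgroup of $J_0(N)$ consists of the elements of $A(N)$ which are trivial on the parabolic elements. Within it, $\Sigma(N)$ is the group of Dirichlet characters which are trivial on $-1$ and on the elliptic and parabolic elements, see \cite{LO}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Both $\Sigma(N)$ and $J_0(N)(\Q)[2]$ are of $\mu$-type. Conversely, let $\alpha\in A(N)$ be trivial on the parabolic elements. By Theorem~\ref{thm:B} and Proposition~\ref{prop:cong} we can write
\[
\alpha=\psi\,\varepsilon\,\nu_f ,
\]
where $\psi$ is a Dirichlet character, $\varepsilon$ is a sign character, $\psi\varepsilon\in A^c(N)$, and $f=\sqrt{h_r}$ for an eta quotient $h_r$ on $X_0(N)$. A $\mu$-type point killed by $2$ is rational. So it suffices to find $\psi'\in\Sigma(N)$ with $(\psi/\psi')^2=1$.

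Since $N$ is squarefree, every even Dirichlet character is trivial on the parabolic elements. The character $\psi$ is even and trivial on the elements of order $3$. If it is trivial on those of order $4$, we take $\psi'=\psi$.

Otherwise $-1$ is a square modulo $N$. A sign character is constant on the elements of order $4$, so $\psi$ and $\varepsilon$ equal $-1$ on all of them. If a prime $\ell\equiv5\pmod8$ divides $N$, we take $\psi'=\psi\cdot\left(\frac\cdot\ell\right)$.

In the remaining case all odd primes dividing $N$ are $1$ modulo $8$, and we derive a contradiction. As $\Delta(r)$ is a square, the sum $x'(r)=\sum_dr_d(d'-1)$ is divisible by $16$.

If $N$ is odd, then $\varepsilon(u^+)=-1$, while $\nu_f(u^+)=(-1)^{x(r)/24}=1$. So $\alpha(u^+)=-1$.

If $N=2M$, then $\varepsilon(u^+)\varepsilon(u^-)=-1$. Modulo $16$, the integer $d+N/d$ is $d'+2$ for odd $d$, and $d'+2+(M-1)$ for even $d$. The sum of the $r_d$ over even $d$ is even, so $x(r)+y(r)\equiv x'(r)\equiv0\pmod{16}$. Hence $\nu_f(u^+)\nu_f(u^-)=1$, and $\alpha(u^+)\alpha(u^-)=-1$.

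In both cases $\alpha$ is nontrivial on a parabolic element, contrary to our assumption.
\end{proof}

\end{document}
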